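\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\LG}{\mathbb{LG}}
\newcommand{\cE}{\mathscr E}
\newcommand{\cO}{\mathscr O}
\newcommand{\cP}{\mathscr P}
\newcommand{\cS}{\mathscr S}
\newcommand{\cU}{\mathscr U}
\newcommand{\cY}{\mathscr Y}
\newcommand{\cZ}{\mathscr Z}
\newcommand{\gI}{\mathfrak I}
\newcommand{\gM}{\mathfrak M}
\newcommand{\gW}{\mathfrak W}
\newcommand{\gp}{\mathfrak p}
\newcommand{\XV}{\mathfrak X_{\mathcal V}}
\newcommand{\XZ}{\mathfrak X_{\mathcal Z}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
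\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Indeterminacy of the period map for double EPW-sextics]{The indeterminacy locus of the period map\\ for double EPW-sextics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a complex vector space $V$ of dimension $6$, and write $\LG$ for the variety of subspaces of $\bw^3V$ that are lagrangian with respect to wedge product. For $0\ne v\in V$ put $F_v:=v\wedge\bw^2V$. Each $A\in\LG$ determines a degeneracy scheme
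\[
Y_A:=\{[v]\in\PP(V)\mid A\cap F_v\ne 0\}.
\]
Unless it fills $\PP(V)$, this is a sextic hypersurface, called an \emph{EPW-sextic}, and it has a natural double cover $f_A\colon X_A\to Y_A$. When $A$ lies in the complement $\LG^0$ of two prime divisors $\Sigma$ and $\Delta$, the \emph{double EPW-sextic} $X_A$ is a hyperk\"ahler fourfold of type $K3^{[2]}$, see~\cite{ogcov}. The Hodge structure on its primitive $H^2$ defines period maps
\[
\cP\colon\LG\dra\DD_\Lambda^{BB},\qquad \gp\colon\gM:=\LG/\!/\PGL(V)\dra\DD_\Lambda^{BB}.
\]
Here $\Lambda$ is the primitive lattice, $\DD_\Lambda$ is the corresponding $20$-dimensional arithmetic quotient of Type IV, and $\DD_\Lambda^{BB}$ is its Baily--Borel compactification. In this paper we will determine the indeterminacy loci $\Ind(\cP)$ and $\Ind(\gp)$.

The problem was posed by O'Grady~\cite{ogper}, who found an upper bound for $\Ind(\gp)$. We recall the objects involved. The divisor $\Sigma$ consists of those $A$ for which
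\[
\Theta_A:=\{W\in\Gr(3,V)\mid \bw^3W\subset A\}
\]
is not empty. For $W\in\Theta_A$, the points $[w]\in\PP(W)$ with $\dim(A\cap F_w)\ge2$ form a determinantal scheme $C_{W,A}$, which is a sextic curve or the whole plane. Let $\DD_\Phi$ be the period space of $K3$ surfaces of degree $2$, and let
\begin{equation}\label{shahmap}
|\cO_{\PP(W)}(6)|\dra\DD_\Phi^{BB}
\end{equation}
be the period map of double planes. By Shah's results~\cite{shah1,shah2}, expressed in the language of~\cite{ksb}, this map is regular at $C$ exactly when the pair $(\PP(W),\frac12C)$ is log canonical. Its value then lies in $\DD_\Phi$ exactly when $C$ has simple singularities.

\begin{dfn}
We say that $C_{W,A}$ is \emph{ILS} (for insignificant limit singularities) if it is a curve at which~\eqref{shahmap} is regular. As in~\cite{ogper}, $\gI\subset\gM$ is the set of classes $[A]$ where $A$ has closed orbit in the semistable locus and $C_{W,A}$ fails to be ILS for some $W\in\Theta_A$.
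\end{dfn}

The main theorem of~\cite{ogper} states that $\Ind(\gp)\subset\gI$. It also states that a point outside $\gI$ is mapped into $\DD_\Lambda$ precisely when all the curves $C_{W,A}$ of its closed orbit have simple singularities. In the introduction to~\cite{ogmod} O'Grady proposed that $\Ind(\gp)=\gI$. Our first result proves this, and it gives criteria that apply to every lagrangian.

\begin{thm}\label{thm:regular}
For $A\in\LG$ the following are equivalent:
\begin{enumerate}
\item $\cP$ is regular at $A$.
\item $Y_A$ is a hypersurface with semi log canonical singularities.
\item $C_{W,A}$ is ILS for every $W\in\Theta_A$.
\item $\Theta_A$ is empty, or $C_{W,A}$ is ILS for at least one $W\in\Theta_A$.
\item $A$ is semistable and $\gp$ is regular at $[A]$.
\end{enumerate}
In particular $\Ind(\gp)=\gI$. If these conditions hold, then $\cP(A)\in\DD_\Lambda$ if and only if $Y_A$ is normal with canonical singularities. For any given $W\in\Theta_A$, this happens if and only if $C_{W,A}$ has simple singularities.
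\end{thm}

It remains to find $\gI$. Let $\partial\gM\subset\gM$ be the complement of the stable locus. One of the main results of~\cite{ogmod}, stated in its introduction, is the decomposition into irreducible components
\begin{equation}\label{boundary}
\gI\cap\partial\gM=\XV\cup\XZ,\qquad \dim\XV=3,\quad\dim\XZ=1,\quad \XV\cap\XZ=\{\mathfrak y\},
\end{equation}
where the EPW-sextic of $\mathfrak y$ is a triple smooth quadric. The stable part of $\gI$ is not determined there. We will show that it has a single normal form. Given binary forms $b$ and $c$ of degrees $2$ and $6$, we will write down in Subsection~\ref{subsec:pencil} a lagrangian $A_{b,c}$ and a $W\in\Theta_{A_{b,c}}$ such that $C_{W,A_{b,c}}$ has equation
\begin{equation}\label{normalform}
xy^3(y^2-xz)+xz^3\,b(y,z)+c(y,z)=0 .
\end{equation}
Give weight $5-j$ to the coefficient of $y^jz^{2-j}$ in $b$, and weight $7-j$ to the coefficient of $y^jz^{6-j}$ in $c$.

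\begin{thm}\label{thm:components}
The lagrangian $A_{b,c}$ is semistable whenever $(b,c)\neq(0,0)$. It is stable unless $b=0$ and $y^3$ divides $c$. The assignment $(b,c)\mapsto[A_{b,c}]$ defines a morphism
\begin{equation}\label{omega}
\omega\colon\PP(1,2,3,3,4,4,5,5,6,7)\longrightarrow\gM,
\end{equation}
which is the normalization of its image $\gW$. The indeterminacy locus of the period map is
\[
\Ind(\gp)=\gW\cup\XZ .
\]
It has exactly two irreducible components, of dimensions $9$ and $1$, and they meet only at $\mathfrak y$. Moreover $\gW\cap\partial\gM=\XV$.
\end{thm}

Theorem~\ref{thm:regular} has precedents for cubic fourfolds, due to Laza and Looijenga~\cite{laza,looij}. For quartic surfaces the analogous statement was predicted by Laza and O'Grady and proved by Ascher, DeVleming and Liu~\cite{adl}. The component $\gW$ is the counterpart of the family of quartics with an $E_{12}$ singularity, which goes back to Shah~\cite{shah4}. Laza and O'Grady~\cite{log} also predict a factorization of the period map for double EPW-sextics into elementary modifications; we neither use nor prove such a factorization. Recently Park~\cite{park1,park2} determined the indeterminacy loci of period maps for hypersurfaces, including a criterion in terms of semi log canonical singularities in the Calabi--Yau case. His theorem concerns the space of all sextics, and indeterminacy can disappear on restriction to a subvariety such as the locus of EPW-sextics.

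We now outline the proofs. In Section~\ref{sec:regular} we will regard $\Ind(\cP)$ as the base locus of a linear system of modular forms, a point of view taken from~\cite{looijarr,log}. O'Grady related the restriction of $\cP$ to $\Sigma$ with the periods of the curves $C_{W,A}$. We will show that the two resulting linear systems have no fixed divisor, which forces their base loci to agree. The criterion in terms of $Y_A$ comes from comparing Petersson norms with the volume of $Y_A$.

In Section~\ref{sec:stable} we will attach a function germ to each $W\in\Theta_A$. These germs describe the singularities of a Gushel--Mukai sixfold, whose smoothings have the periods of double EPW-sextics by Debarre and Kuznetsov~\cite{dk2}. Adapting Park's use of higher Du Bois singularities, we will prove that $\cP$ is regular when all the germs are mild. For stable $A$ this leaves only the normal form~\eqref{normalform}. In Section~\ref{sec:components} we will apply the Hilbert--Mumford criterion to $A_{b,c}$ and prove Theorem~\ref{thm:components}. Decomposition~\eqref{boundary} enters only in the last step.

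\section{Preliminaries}

\subsection{Indeterminacy loci}
We will use the following standard consequences of the factoriality of regular local rings and of Zariski's Main Theorem.

\begin{lmm}\label{lmm:ind}
Let $\varphi\colon S\dra Z\subset\PP^n$ be a rational map from a smooth variety to a projective variety.
\begin{enumerate}
\item One can write $\varphi=[g_0:\dots:g_n]$, where the $g_i$ are sections of a line bundle whose common zero set has codimension at least $2$. For any such expression, the common zero set is $\Ind(\varphi)$.
\item The map $\varphi$ is regular at every point over which the closure of its graph has finite fiber. In particular, composing $\varphi$ with a finite morphism does not change $\Ind(\varphi)$.
\end{enumerate}
\end{lmm}

An \emph{arc through} $A\in\LG$ is a morphism $t\mapsto A_t$ from a smooth pointed curve with local parameter $t$, such that $A_0=A$ and $A_t\in\LG^0$ for $t\ne0$. The fiber over $A$ of the closure of the graph of $\cP$ is the set of limits of $\cP(A_t)$ along such arcs.

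\subsection{Results of O'Grady}
Let $\wt\Sigma:=\{(W,A)\mid W\in\Theta_A\}$, and let $\tau\colon\wt\Sigma\to\LG$ be the projection. The variety $\wt\Sigma$ is a homogeneous bundle over $\Gr(3,V)$, with fiber the lagrangian Grassmannian of an $18$-dimensional space. Thus it is smooth of dimension $54$, while $\dim\LG=55$. Let $\cS\colon\wt\Sigma\dra\DD^{BB}_\Phi$ send $(W,A)$ to the period point of $C_{W,A}$. We will need the facts below. References are to the version of~\cite{ogper} dated July 2014.

\begin{itemize}
\item[(P1)] (Prop.~3.5 and \S2.4.) The set $\Ind(\cP)$ is contained in $\Sigma$ and has codimension at least $4$ in $\LG$. Moreover $\cP(\LG\setminus\Sigma)\subset\DD_\Lambda$.
\item[(P2)] (Prop.~4.18 and \S2.7.) There are a Type IV quotient $\DD_\Gamma$, finite maps $\nu\colon\DD^{BB}_\Gamma\to\DD^{BB}_\Lambda$ and $\rho\colon\DD^{BB}_\Gamma\to\DD^{BB}_\Phi$, and a rational map $Q\colon\wt\Sigma\dra\DD_\Gamma^{BB}$ such that $\nu\circ Q=\cP\circ\tau$ and $\rho\circ Q=\cS$. Both $\nu$ and $\rho$ map interior to interior and boundary to boundary.
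\item[(P3)] (Prop.~2.1, Cor.~4.2, and~\cite[Thm.~4.15]{ogcov}.) Suppose that $A$ belongs to $\LG^0$, or is general in $\Sigma$, or is general in $\Delta$. Then $Y_A$ is normal and $f_A$ is \'etale in codimension $1$. In the three cases respectively, $X_A$ is smooth, has only transversal $A_1$ singularities, or has a small resolution.
\item[(P4)] (Prop.~2.3.) If $\dim\Theta_A\le2$, there is a hyperplane $V_0\subset V$ with $A\cap\bw^3V_0=0$.
\item[(P5)] (Prop.~2.6.) If $W,W'\in\Theta_A$ are distinct, then $C_{W,A}$ is not a smooth curve at any point of the non-empty set $\PP(W\cap W')$.
\end{itemize}

\subsection{Lagrangians containing a decomposable vector}\label{subsec:KP}
Let $V=W\oplus U$, with bases $v_1,v_2,v_3$ of $W$ and $v_4,v_5,v_6$ of $U$. Put $T:=\Hom(W,U)$, and identify $T^\vee$ with $\Hom(U,W)$ through $\la M,X\ra:=\tr(MX)$. We view both as spaces of $3\times3$ matrices. We write $E_{ij}$ for the elementary matrices and $M^\#$ for the adjugate of $M$. There is an identification
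\[
\bw^3V=\CC\oplus T\oplus T^\vee\oplus\CC
\]
under which $\bw_{j=1}^3(v_j+Mv_j)=(1,M,M^\#,\det M)$. Up to sign, the symplectic form on $T\oplus T^\vee$ is $\la M,X'\ra-\la M',X\ra$. Hence the lagrangians containing $\bw^3W$ are exactly the spaces $A(K,P):=\bw^3W\oplus\ov A$, where
\[
\ov A=\{(M,X)\in T\oplus K^\perp\mid \la M,\cdot\ra|_{K^\perp}=dP(X)\}.
\]
Here $K\subset T$ is a subspace and $P$ is a quadratic form on $K^\perp\subset T^\vee$. The space $K=A\cap T$ is the Zariski tangent space at $W$ to the scheme $\Theta_A=\PP(A)\cap\Gr(3,V)$.

The stabilizer of $W$ in $\GL(V)$ acts as follows. An element $(g,g')\in\GL(W)\times\GL(U)$ takes $K$ to $g'Kg^{-1}$. The scalars of $\GL(U)$ multiply $P$ by arbitrary non-zero constants. The unipotent element given by $B\in\Hom(U,W)$ fixes $K$ and acts by
\begin{equation}\label{translation}
P(X)\longmapsto P(X)+\tr(BX^\#).
\end{equation}

\begin{lmm}\label{lmm:equation}
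Let $A=A(K,P)$, let $M_1,\dots,M_d$ be a basis of $K$, and extend $P$ to $T^\vee$. An equation of $C_{W,A}$ is the discriminant of the quadratic form
\begin{equation}\label{bordered}
U^\vee\oplus\CC^d\ni(\phi,t)\longmapsto P(w\otimes\phi)+\sum_i t_i\,\phi(M_iw),\qquad w\in W.
\end{equation}
If $d=2$, this equation is $P(w\otimes(M_1w\wedge M_2w))=0$, where $\bw^2U$ is identified with $U^\vee$.
\end{lmm}

\begin{proof}
By definition~\cite[\S3.2]{ogmod}, $C_{W,A}$ is cut out by the determinant of the map $F_w/\bw^3W\to(T\oplus T^\vee)/\ov A$. The domain is $T_w\oplus(w\otimes U^\vee)$, where $T_w:=\{M\mid Mw=0\}$. The target is identified with $T/K\oplus K^\vee$ by $(M,X)\mapsto(dP(X)-M,X|_K)$. The determinant does not change if we add $K$ to the domain, replace $T/K$ by $T$, and then divide both sides by $T_w$. Since $T/T_w=U$, we obtain the map
\[
(w\otimes U^\vee)\oplus K\to U\oplus K^\vee,\qquad (X,k)\mapsto\bigl((dP(X)+k)w,\ X|_K\bigr).
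\]
This is the symmetric map associated to~\eqref{bordered}. The last assertion follows by expanding the bordered determinant.
\end{proof}

The description of $F_w$ above gives $\det(F_w/\bw^3W)=(\CC w)^{\otimes6}\otimes(\det W)^{-1}$, once $\det V$ is trivialized. Thus the equation of $C_{W,A}$ is the value, at a generator of $\det A$, of a linear map into
\begin{equation}\label{covariant}
\mathrm S^6W^\vee\otimes(\det W)^{2}
\end{equation}
which is equivariant for the stabilizer of $W$ in $\SL(V)$.

\subsection{The numerical function}
Let $\lambda$ be a one-parameter subgroup of $\SL(V)$, and let $R\subset\bw^3V$ be a subspace. We let $\mu(R,\lambda)$ be the least $\lambda$-weight that occurs in a generator of $\det R$. By the Hilbert--Mumford criterion, $A$ is semistable if and only if $\mu(A,\lambda)\le0$ for all $\lambda$. It is stable if and only if $\mu(A,\lambda)<0$ for all non-trivial $\lambda$. If $\lambda$ is diagonal in the basis $v_1,\dots,v_6$, we denote it by its weights $(\lambda_1,\dots,\lambda_6)$.

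\begin{lmm}\label{lmm:mu}
Let $\bw^3V=\cE\oplus\cE'$ be a splitting into $\lambda$-invariant lagrangians, and let $R$ be the projection of $A\in\LG$ to $\cE$. Then
\[
\mu(A,\lambda)\le 2\mu(R,\lambda)-\mu(\cE,\lambda)=2\mu(A\cap\cE',\lambda)-\mu(\cE',\lambda).
\]
Equality holds if all the weights of $\cE'$ are non-negative.
\end{lmm}

\begin{proof}
The space $A\cap\cE'$ is the annihilator $R^\perp$ of $R$, and $\mu(R^\perp,\lambda)=\mu(R,\lambda)-\mu(\cE,\lambda)$. So the last two expressions are both equal to $\mu(R\oplus R^\perp,\lambda)$. A generator of $\det(R\oplus R^\perp)$ is one of the components of a generator of $\det A$ in $\bigoplus_i\bw^i\cE\otimes\bw^{10-i}\cE'$. This gives the inequality. Now choose a basis of $R$ whose least weights add up to $\mu(R,\lambda)$. If the weights of $\cE'$ are non-negative, lifting this basis to $A$ does not change the least weights. This gives equality.
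\end{proof}

\section{The regular locus of the period map}\label{sec:regular}

\subsection{Regularity and the curves $C_{W,A}$}

\begin{prp}\label{prp:curves}
Let $(W,A)\in\wt\Sigma$. Then $\cP$ is regular at $A$ if and only if $C_{W,A}$ is ILS. In that case $\cP(A)\in\DD_\Lambda$ if and only if $C_{W,A}$ has simple singularities.
\end{prp}

\begin{proof}
Let $B_1:=\tau^{-1}\Ind(\cP)$, and let $B_2\subset\wt\Sigma$ be the locus where $C_{W,A}$ is not ILS. We claim that both have codimension at least $2$.

Suppose that $B_1$ contains a prime divisor $D$. Then $\dim D=53$, while $\dim\tau(D)\le51$ by~(P1). Hence at each $(W,A)\in D$ we have $\dim K\ge\dim_W\Theta_A\ge2$. This is impossible, because the Schubert condition $\dim K\ge2$ has codimension $3$ in $\wt\Sigma$.

The set $B_2$ is closed and $\GL(V)$-invariant, and every non-zero effective divisor on a fiber of $\wt\Sigma\to\Gr(3,V)$ is ample. It therefore suffices to find a complete curve in one fiber which misses $B_2$. Let $q_1,q_2,q_3$ be general quadratic forms in the coordinates $x,y,z$ of $W$. Choose a form $P$ on $T^\vee$ with $P(w\otimes\phi)=\sum_i q_i(w)\phi_i^2$. The lagrangians $A(0,P+tX_{11}^2)$, $t\in\CC$, together with their limit $A(\CC E_{11},P|_{E_{11}^\perp})$, form a complete curve. By Lemma~\ref{lmm:equation} the corresponding sextics are
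\[
(q_1+tx^2)q_2q_3\qquad\text{and}\qquad x^2q_2q_3 .
\]
Those of the first kind are reduced and have points of multiplicity at most $3$. Their triple points lie on $\{q_2=q_3=0\}$, and so have at least two distinct tangents. Hence their singularities are simple. The last sextic has normal crossing support and multiplicities at most $2$. Thus all of them are ILS, and the claim is proved.

Write $\cP$ and~\eqref{shahmap} as in Lemma~\ref{lmm:ind}(1), and pull the sections back to $\wt\Sigma$. For the second map this means evaluating homogeneous polynomials at an equation of $C_{W,A}$, locally on $\wt\Sigma$. We get expressions for $\cP\circ\tau$ and $\cS$ with common zero sets $B_1$ and $B_2$ respectively. By the claim, Lemma~\ref{lmm:ind} and~(P2),
\[
B_1=\Ind(\cP\circ\tau)=\Ind(Q)=\Ind(\cS)=B_2 .
\]
Outside this set, (P2) shows that $\cP(A)\in\DD_\Lambda$ if and only if $\cS(W,A)\in\DD_\Phi$. This gives the last assertion.
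\end{proof}

\subsection{Regularity and the singularities of $Y_A$}
On a small Zariski neighborhood $\cU$ of a given $A\in\LG$, choose an equation $\mathsf y_B$ of $Y_B$ depending regularly on $B$. When $Y_B$ is a reduced hypersurface, the Poincar\'e residue determined by $\mathsf y_B$ is a generator $\eta_B$ of its dualizing sheaf. We put $\vol(B):=\int_{Y_B}\eta_B\wedge\ov\eta_B$. In the three cases of~(P3), the form $f_B^*\eta_B$ extends holomorphically to a resolution of $X_B$. Therefore in those cases $\vol(B)$ is finite, and $Y_B$ has canonical singularities.

The next lemma is a form of the well-known asymptotics of fiber integrals, see for instance~\cite{bj}. We write $\asymp$ for equality up to a factor bounded above and below by positive constants.

\begin{lmm}\label{lmm:volume}
Along an arc through $A$ we have $\vol(A_t)\asymp|t|^{-2\kappa}\,\bigl|\log|t|\bigr|^{\ell}$ with $\kappa,\ell\ge0$. Moreover $\kappa=0$ if and only if $Y_A$ is a semi log canonical hypersurface, and $\kappa=\ell=0$ if and only if $Y_A$ is a normal hypersurface with canonical singularities.
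\end{lmm}

\begin{proof}
Suppose first that $\mathsf y_A\ne0$. Let $\cY$ be the total space of the family $Y_{A_t}$. It is an integral hypersurface in a smooth variety, and $\eta\wedge dt$ generates its dualizing sheaf. Take a log resolution of $(\cY,Y_A)$, let $\sum m_iD_i$ be the divisor of $t$, and let $k_i$ be the order of $\eta\wedge dt$ along $D_i$. The form has no other poles, because the other fibers are canonical. Integration in local coordinates gives the stated estimate, with
\[
1-\kappa=\min_i\frac{k_i+1}{m_i},
\]
and with $\ell+1$ the largest number of $D_i$ that attain the minimum and have a point in common.

If $D_i$ dominates a component of $Y_A$, then $-k_i\ge0$ is the order of the conductor along $D_i$. Hence $\kappa\ge0$, and $\kappa=0$ forces $\cY$ to be normal and $Y_A$ to be reduced. If $\cY$ is normal, then $k_i+1-m_i$ is the log discrepancy of $D_i$ for the pair $(\cY,Y_A)$. Thus $\kappa=0$ if and only if $\cY$ is normal and this pair is log canonical. By adjunction and its inversion~\cite[Thm.~4.9]{kollar}, that means that $Y_A$ is semi log canonical.

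Assume that $\kappa=0$. Since $Y_A$ is connected, the connectedness theorem~\cite[Thm.~5.48]{km} shows that the $D_i$ of log discrepancy $0$ have connected union. Hence $\ell=0$ if and only if the pair is purely log terminal. This holds if and only if $Y_A$ is normal and log terminal~\cite[\S5.4]{km}, and for a hypersurface log terminal means canonical.

If $\mathsf y_A=0$, write $\mathsf y_{A_t}=t^j\mathsf y'_t$ with $j>0$ and $\mathsf y'_0\ne0$. Applying the above to $\mathsf y'_t$ gives the estimate with $\kappa\ge j$.
\end{proof}

\begin{prp}\label{prp:slc}
The map $\cP$ is regular at $A$ if and only if $Y_A$ is a semi log canonical hypersurface. In that case $\cP(A)\in\DD_\Lambda$ if and only if $Y_A$ is normal with canonical singularities.
\end{prp}

\begin{proof}
Let $\phi_0,\dots,\phi_n$ be modular forms of weight $2k$ that embed $\DD^{BB}_\Lambda$. For $B\in\cU\cap\LG^0$, the form $f_B^*\eta_B$ generates $H^{4,0}(X_B)=H^{2,0}(X_B)^{\otimes2}$. Hence $\cP^*\phi_i=g_i\cdot(f^*\eta)^{\otimes k}$ with $g_i$ regular on $\cU\cap\LG^0$, and $\cP=[g_0:\dots:g_n]$. By Fujiki's relation, the square of the Hodge norm of $f_B^*\eta_B$ is a constant multiple of $\vol(B)$. So, up to a constant factor,
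\begin{equation}\label{petersson}
\vol(B)^k\sum_i|g_i(B)|^2=\sum_i\|\phi_i(\cP(B))\|^2,
\end{equation}
where $\|\cdot\|$ is the Petersson norm.

Along an arc, the right-hand side is $\asymp\bigl|\log|t|\bigr|^{m}$, where $m=0$ if the limit period lies in $\DD_\Lambda$ and $m>0$ otherwise. The first case is clear. In the second, use tube domain coordinates $\zeta$ adapted to the boundary point. Then $\sum|\phi_i|^2$ has a non-zero limit, the Petersson factor is $(\operatorname{Im}\zeta,\operatorname{Im}\zeta)^{2k}$, and the estimate follows from the nilpotent orbit theorem~\cite{schmid}. Comparing with Lemma~\ref{lmm:volume}, we get
\[
\min_i\operatorname{ord}_t g_i(A_t)=k\kappa,\qquad m=k\ell .
\]
At a general point of $\Sigma$ or of $\Delta$ we have $\kappa=0$. Hence the $g_i$ are regular on $\cU$ and have no common divisor of zeros. By Lemma~\ref{lmm:ind}, $\cP$ is regular at $A$ if and only if $\kappa=0$ for an arc through $A$. In that case $\cP(A)\in\DD_\Lambda$ if and only if $\ell=0$. We conclude by Lemma~\ref{lmm:volume}.
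\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
The equivalence of (1)--(4) and the assertions about $\DD_\Lambda$ follow from Propositions~\ref{prp:curves} and~\ref{prp:slc} together with~(P1). Clearly (5) implies (1). For the converse, write $\cP=[g_0:\dots:g_n]$ on all of $\LG$ as in Lemma~\ref{lmm:ind}(1). The $g_i$ are sections of a positive power of the Pl\"ucker bundle, and they are unique up to a common scalar. Since $\cP$ is invariant and $\SL(V)$ has no non-trivial characters, each $g_i$ is invariant. If (1) holds, then $g_i(A)\ne0$ for some $i$. So $A$ is semistable, and the functions $g_j/g_i$ descend to a neighborhood of $[A]$. This proves (5). Applying the equivalence of (3) and (5) to lagrangians with closed orbit gives $\Ind(\gp)=\gI$.
\end{proof}

\section{Stable points of the indeterminacy locus}\label{sec:stable}

\subsection{A local criterion for regularity}
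Let $W\in\Theta_A$, choose a complement $U$, and write $A=A(K,P)$. Consider the germ at the origin of
\[
\Psi\colon T\oplus K^\perp\to\CC,\qquad \Psi(M,X):=\det M-\la M,X\ra+P(X).
\]
Its Hessian has kernel $K$. By the splitting lemma, $\Psi$ is equivalent to the sum of a germ $h$ on $K$ and a non-degenerate quadratic form in the remaining variables.

To compute $h$, choose a complement $T'$ of $K$ in $T$, and let $\pi\colon T^\vee\to K^\perp$ be the projection along $(T')^\perp$. For $k\in K$ and $m\in T'$ we have
\[
\Psi(k+m,X)=\det k+\la m,\pi k^\#-X\ra+P(X)+\la k,m^\#\ra+\det m,
\]
and $h(k)$ is the critical value of this function in the variables $(m,X)$. Up to terms of order $3$ in $k$, the critical point is $X=\pi k^\#$, $m=m(k)$, where $m(k)\in T'$ represents $dP(\pi k^\#)$. Therefore
\begin{equation}\label{expansion}
h(k)=\det k+P(\pi k^\#)+\la k,m(k)^\#\ra+O(|k|^6).
\end{equation}

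Now suppose that $V=\CC v\oplus V_0$ and $A\cap\bw^3V_0=0$. For each $\alpha\in\bw^2V_0$ there is a unique $\gamma\in\bw^3V_0$ with $v\wedge\alpha+\gamma\in A$. We get a quadratic form $q_A(\alpha):=\alpha\wedge\gamma\in\bw^5V_0\cong\CC$.

\begin{lmm}\label{lmm:germ}
Suppose that the section $q_A$ of $\cO_{\Gr(2,V_0)}(2)$ vanishes to order at least $2$ at a point $W_0$. Then there are $W\in\Theta_A$, a complement $U$, and a local equation $f$ of $\{q_A=0\}$ at $W_0$ such that $\Psi$ is equivalent to the sum of $-f$ and a non-degenerate quadratic form in further variables.
\end{lmm}

\begin{proof}
Let $W_0=\la v_2,v_3\ra$ and $\alpha=v_2\wedge v_3$. The hypothesis says that $\gamma$ annihilates $W_0\wedge V_0$, so $\gamma=v'\wedge\alpha$ with $v'\in V_0$. Put $v_1:=v+v'$. Then $W:=\la v_1,v_2,v_3\ra$ belongs to $\Theta_A$. Replacing $v$ by $v_1$ changes $q_A$ by a Pl\"ucker quadric, so we may assume that $v=v_1$. Let $U$ be a complement of $W_0$ in $V_0$.

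Write $M=(m,M')$, where $m$ is the first column, and $X=(\xi,X')$, where $\xi$ is the first row. Then $\la M,X\ra=\xi m+\la M',X'\ra$ and $\det M=\delta(M')m$, where the row $\delta(M')$ is quadratic in $M'$. Since $A\cap\bw^3V_0=0$, the pair $(M',\xi)$ gives linear coordinates on $\ov A$. Up to a constant factor, $q_A$ is the form
\[
q(M',\xi)=\tfrac12\bigl(\la M',X'\ra-\xi m\bigr),\qquad (M,X)\in\ov A,
\]
and $\partial q/\partial M'=X'$ because $\ov A$ is isotropic. Near $W_0$ the Grassmannian is parametrized by the graphs of the maps $M'$, and $f(M'):=q(M',\delta(M'))$ is a local equation.

Given $X\in K^\perp$, choose $M_1$ with $(M_1,X)\in\ov A$. Then $P(X)=\frac12\la M_1,X\ra=\la M_1',X'\ra-q(M_1',\xi)$. Hence, for arbitrary $M\in T$,
\begin{align*}
\Psi(M,X)&=(\delta(M')-\xi)m-q(M',\xi)+q(M'-M_1',0)\\
&=(\delta(M')-\xi)(m+n)+q(M'-M_1',0)-f(M'),
\end{align*}
where $n$ is a column of polynomials in $(M',\xi)$ that vanish at the origin. The matrix $M_1'$ is well defined modulo the image of $K$, and this image is the kernel of $q(\cdot,0)$. Thus $M'$, $\delta(M')-\xi$, $m+n$ and the class of $M'-M_1'$ modulo that kernel are local coordinates on $T\oplus K^\perp$. The lemma follows.
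\end{proof}

We will use three results on the minimal exponent $\wt\alpha$ of a hypersurface singularity. Recall that $\lct=\min\{1,\wt\alpha\}$.
\begin{itemize}
\item[(H1)] The minimal exponent is additive for sums of functions in disjoint sets of variables, and each square contributes $1/2$ \cite{saito}.
\item[(H2)] If $Z$ has hypersurface singularities with $\wt\alpha\ge3$, then $Z$ is $2$-Du Bois. That is, the natural maps $\Omega_Z^p\to\underline\Omega_Z^p$ to the Du Bois complexes are quasi-isomorphisms for $p\le2$ \cite[Thm.~1.1]{mopw}.
\item[(H3)] Let $\varpi\colon\cZ\to S$ be flat and proper, and suppose that one fiber is a $2$-Du Bois local complete intersection. Near the corresponding point of $S$, the sheaves $R^q\varpi_*\Omega^p_{\cZ/S}$ with $p\le2$ are locally free and commute with base change \cite[Thm.~1.2]{fl}.
\end{itemize}
The idea of deducing regularity of a period map from (H2) and (H3) is taken from~\cite{park1,park2}.

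\begin{prp}\label{prp:local}
Suppose that $\dim K\le2$ for every $W\in\Theta_A$. Suppose also that, whenever $\dim K=2$, we have $h\neq0$ and $\lct(h)\ge1/2$ for every choice of $U$. Then $\cP$ is regular at $A$.
\end{prp}

\begin{proof}
We have $\dim\Theta_A\le2$, so there is a hyperplane $V_0$ as in~(P4). For $B$ near $A$, let $Z_B\to\Gr(2,V_0)$ be the double cover $\{z^2=q_B\}$. These covers form a flat proper family $\varpi\colon\cZ\to\cU$. If $B\in\LG^0$, then $Z_B$ is a smooth Gushel--Mukai sixfold with associated lagrangian $B$, see~\cite[\S3]{dk1}. The space $H^6(Z_B;\QQ)$ is the direct sum of the $(3,3)$-classes coming from the Grassmannian and of the vanishing cohomology. By~\cite[Thm.~5.1]{dk2}, the integral vanishing cohomology is isomorphic to the primitive $H^2(X_B)$ as a polarized Hodge structure, up to a Tate twist. In particular $H^6(Z_B;\CC)/F^3$ has dimension $1$.

We claim that $\wt\alpha\ge3$ at each singular point $\{z^2=f\}$ of $Z_A$. Apply Lemma~\ref{lmm:germ} and~(H1). If $\dim K\le1$, the Hessian of $z^2-f$ has rank at least $6$. If $\dim K=2$, the minimal exponent is $\wt\alpha(h)+5/2$. In both cases the claim follows, so (H2) and (H3) apply.

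By (H2) and the degeneration of the Du Bois spectral sequence,
\[
H^6(Z_A;\CC)/F^3=\mathbb H^6(Z_A,\Omega^{\le2}_{Z_A}),
\]
and by (H3) this space has dimension $1$. Moreover $\mathscr H:=R^6\varpi_*\Omega^{\le2}_{\cZ/\cU}$ is locally free near $A$. Indeed, the $E_1$-terms of its spectral sequence are locally free, and the differentials vanish over the dense open set of smooth fibers.

A class in $H^6(Z_A;\CC)$ extends to the part of $\cZ$ lying over a small ball around $A$. Let $H'\subset H^6(Z_A;\QQ)$ be the kernel of restriction to a nearby smooth fiber; it does not depend on that fiber. A class in $H'_\CC$ defines a section of $\mathscr H$ that vanishes on a dense open set, and hence vanishes identically. Restricting to $Z_A$ we get $H'_\CC\subset F^3$. Along every arc through $A$, specialization is a morphism of mixed Hodge structures with kernel $H'$. Therefore $H:=H^6(Z_A;\QQ)/H'$ is a mixed Hodge structure that does not depend on the arc, it embeds in the limit structure $H_{\lim}$ of every arc, and
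\[
\Gr_F^2H=\Gr_F^2H_{\lim}\neq0 .
\]

If $H_{\lim}$ is pure, then $H^{4,2}_{\lim}$ is the image of $H^{4,2}$. If the limit period lies on a boundary curve, it is determined by the rank-$2$ Hodge structure $W_5H_{\lim}$, and this is the image of $W_5H$. In both cases the limit period is determined, up to finitely many choices, by a linear map $H\to\Lambda_\QQ$, and there are countably many such maps. In the remaining case the limit is one of the finitely many zero-dimensional cusps. Thus the fiber over $A$ of the closure of the graph of $\cP$ is countable. Being a projective set, it is finite, and we conclude by Lemma~\ref{lmm:ind}(2).
\end{proof}

\subsection{The space $K$ for stable $A$}

\begin{lmm}\label{lmm:stableK}
If $A=A(K,P)$ is stable, then $\dim K\le2$. If moreover $\dim K=2$, then $K$ contains an invertible matrix and no matrix of rank $1$.
\end{lmm}

\begin{proof}
Let $\lambda$ be diagonal, and put $\sigma:=\lambda_1+\lambda_2+\lambda_3$. As a vector of $\bw^3V$, the matrix $E_{ij}\in T$ has weight $\sigma-\lambda_j+\lambda_{3+i}$. These nine weights add up to $3\sigma$. If they are all non-negative, Lemma~\ref{lmm:mu} with $\cE'=\bw^3W\oplus T$ gives
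\[
\mu(A,\lambda)=2(\mu(K,\lambda)-\sigma).
\]
By Kronecker's classification, a pencil of singular square matrices maps some subspace into a subspace of smaller dimension. Hence, if the conclusion fails, one of the following holds in suitable bases. In the last three rows $\dim K=2$.
\[
\begin{array}{l|l}
\text{condition}&\lambda\\ \hline
\dim K\ge3&(1,1,1,-1,-1,-1)\\
Kv_1=0&(4,1,1,-2,-2,-2)\\
KW\subset\la v_4,v_5\ra&(2,2,2,-1,-1,-4)\\
K\la v_1,v_2\ra\subset\la v_4\ra\ \text{ or }\ E_{13}\in K&(1,1,0,0,-1,-1)
\end{array}
\]
In each row the weights of $T$ are non-negative and $\mu(K,\lambda)\ge\sigma$. So $A$ is not stable.
\end{proof}

\subsection{The lagrangians $A_{b,c}$}\label{subsec:pencil}
Let $\one$ be the identity matrix, and put
\[
N:=E_{12}+E_{23},\qquad K_0:=\la\one,N\ra\subset T .
\]
The space $K_0^\perp$ is defined by $\tr X=X_{21}+X_{32}=0$. As coordinates on it we take $X_{13}$, $X_{12}$, $X_{23}$, $X_{11}$, $X_{22}$, $X_{21}$, $X_{31}$. If $w=(x,y,z)$, then $w\wedge Nw=-(z^2,-yz,y^2-xz)$. Put $s:=y/z$, $u:=x/z$ and $e:=u(s^2-u)$. By Lemma~\ref{lmm:equation}, the sextic of $A(K_0,P)$ has affine equation
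\[
G_P(s,u):=P\begin{pmatrix}u&-su&e\\ s&-s^2&s^3-su\\ 1&-s&s^2-u\end{pmatrix}=0 .
\]
Give $s$ weight $1$, $u$ weight $2$, and $X_{ij}$ weight $2+j-i$. Then $P\mapsto G_P$ preserves weights. The entries of the matrix span $\CC[s,u]_{\le3}\oplus\CC e$. It follows that the image of $P\mapsto G_P$ is the $19$-dimensional space
\begin{equation}\label{image}
\CC[s,u]_{\le6}\oplus\la es^3,\ esu,\ e^2\ra .
\end{equation}

\begin{lmm}\label{lmm:dictionary}
The pairs $(W,A(K_0,P))$ and $(W,A(K_0,P'))$ are $\GL(V)$-equivalent if and only if $G_{P'}$ is a non-zero multiple of a polynomial obtained from $G_P$ by a substitution
\begin{equation}\label{subst}
(s,u)\mapsto(\theta s+\beta_0,\ \theta^2u+\beta_1s+\beta_2),\qquad\theta\ne0 .
\end{equation}
\end{lmm}

\begin{proof}
An equivalence preserves $K_0$, and hence the net of conics $\la z^2,yz,y^2-xz\ra$. The projectivities that preserve this net are those in~\eqref{subst}. This proves necessity.

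Conversely, each of these projectivities lifts to an element of $\GL(W)\times\GL(U)$ preserving $K_0$. For $g=\operatorname{diag}(\theta^2,\theta,1)$ take $(g,g)$. If $g$ is upper unitriangular, then $gNg^{-1}=N+tN^2$ for some $t$, and we take $(g,(\one-tN)g)$. Since we can also rescale $P$, it remains to show that the kernel of $P\mapsto G_P$ consists of the translations~\eqref{translation}.

This kernel has dimension $28-19=9$. It contains the forms $\tr(BX^\#)$, because they vanish on matrices of rank $1$. So it suffices to show that $\tr(BX^\#)$ does not vanish on $K_0^\perp$ if $B\ne0$. On $T^\vee$ this form has rank $4$, $6$ or $9$, according as $B$ has rank $1$, $2$ or $3$. If it vanished on $K_0^\perp$, it would be equal to $k_1l_1+k_2l_2$ with $k_i\in K_0$ and $l_i\in T$. It would then have rank $4$, and so be a $2\times2$ minor in suitable bases. The space $K_0$ would lie in the span of the four entries of that minor. This is impossible, because $K_0$ contains an invertible matrix.
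\end{proof}

Fix a linear, weight-preserving section $G\mapsto P_G$ of $P\mapsto G_P$ over~\eqref{image}. Necessarily $P_{es^3}=X_{13}(X_{23}-X_{12})$. We identify the binary forms $b,c$ with polynomials in $s$ of degrees at most $2$ and $6$.

\begin{dfn}
We let $G_{b,c}:=s^3u(s^2-u)+b(s)u+c(s)$ and $A_{b,c}:=A(K_0,P_{G_{b,c}})$.
\end{dfn}

The curve $C_{W,A_{b,c}}$ has equation~\eqref{normalform}. By Lemma~\ref{lmm:dictionary}, the orbit of $A_{b,c}$ does not depend on the chosen section.

\begin{lmm}\label{lmm:unique}
The pairs $(W,A_{b,c})$ and $(W,A_{b',c'})$ are $\GL(V)$-equivalent if and only if $(b,c)$ and $(b',c')$ lie in the same $\CC^*$-orbit, for the weights given before Theorem~\ref{thm:components}.
\end{lmm}

\begin{proof}
Suppose that~\eqref{subst} takes $G_{b,c}$ to a multiple of $G_{b',c'}$. The coefficient of $u^2$ gives $\beta_0=0$. The coefficients of $s^4u$ and $s^3u$ then give $\beta_1=\beta_2=0$. Finally, $G\mapsto\theta^7G(\theta^{-1}s,\theta^{-2}u)$ acts on $(b,c)$ with the stated weights. Now apply Lemma~\ref{lmm:dictionary}.
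\end{proof}

\subsection{Reduction to the normal form}

\begin{lmm}\label{lmm:cube}
Let $G=-a_3(s)u^2+a_5(s)u+a_6(s)$, where $a_3$ and $a_5$ are monic of degrees $3$ and $5$, and $\deg a_6\le6$. Let $C$ be the sextic with affine equation $G$. Then $(\PP^2,\frac12C)$ is log canonical if and only if $a_3$ is not a cube.
\end{lmm}

\begin{proof}
The point $o:=[1:0:0]$ has multiplicity $4$ on $C$, with tangent cone $z\,a_3(y,z)=0$. If $a_3$ is a cube, we may assume that it is $y^3$. Give $y$ weight $4$ and $z$ weight $3$. The local equation at $o$ then has weighted order at least $15$, so its log canonical threshold is at most $7/15<1/2$.

Suppose that $a_3$ is not a cube. On the blow-up of $o$, the exceptional curve has coefficient $1$ in the crepant pull-back of $\frac12C$. It meets the strict transform of $C$ with multiplicities at most $2$. By inversion of adjunction the pair is log canonical at $o$. The equation of $C$ restricts to $y^5(x+\mathrm{const}\cdot y)$ on the line $z=0$, so $C$ is smooth at its other point on that line.

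Lastly, let $L$ be an affine line $\{s=s_0\}$, and write $G=(s-s_0)^jG_1$ with $G_1|_L\ne0$. Then $j\le2$, and $G_1|_L$ has degree at most $2$. By inversion of adjunction, $L+\frac12\operatorname{div}G_1$ is log canonical near $L$. Hence so is the smaller divisor $\frac12C$.
\end{proof}

\begin{prp}\label{prp:normalform}
Every $A_{b,c}$ belongs to $\Ind(\cP)$. Conversely, every stable $A\in\Ind(\cP)$ is $\GL(V)$-equivalent to some $A_{b,c}$.
\end{prp}

\begin{proof}
The first assertion follows from Lemma~\ref{lmm:cube} and Proposition~\ref{prp:curves}.

Let $A\in\Ind(\cP)$ be stable. By Lemma~\ref{lmm:stableK} and Proposition~\ref{prp:local}, we can write $A=A(K,P)$ with $\dim K=2$, $\det|_K\ne0$ and $\lct(h)<1/2$. The cubic part of $h$ is $\det|_K$. A non-zero binary cubic that is not a cube has log canonical threshold at least $1/2$, and by semicontinuity so does every germ with that leading term. Hence $\det|_K$ is a cube. In suitable bases, $K$ is therefore spanned by $\one$ and a nilpotent matrix. That matrix has rank $2$ by Lemma~\ref{lmm:stableK}, so we may assume that $K=K_0$. Write
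\[
P=X_{13}\bigl(\alpha X_{13}+\beta X_{12}+\gamma(X_{23}-X_{12})+\delta X_{11}+l\bigr)+P',
\]
where $l\in\la X_{22},X_{21},X_{31}\ra$ and $P'$ does not involve $X_{13}$.

For $k=t_0\one+t_1N$ we have $k^\#=t_0^2\one-t_0t_1N+t_1^2N^2$, and both $N$ and $N^2$ lie in $K_0^\perp$. By~\eqref{expansion}, the cubic part of $h$ is $t_0^3$, and its quartic part is $\alpha t_1^4-\beta t_0t_1^3$ modulo $t_0^2$. If $(\alpha,\beta)\ne(0,0)$, then $h$ has a singularity of type $E_6$ or $E_7$, which contradicts $\lct(h)<1/2$. Thus $\alpha=\beta=0$. The matrix $m=m(N)$ represents $dP(N^2)$, so
\[
m\equiv\gamma(E_{32}-E_{21})+\delta E_{11}\pmod{K_0+\la E_{22},E_{12},E_{13}\ra}.
\]
Since $m_{31}=0$, the coefficient of $t_1^5$ in $h$ is
\[
\la N,m^\#\ra=-m_{21}m_{33}-m_{11}m_{32}=-\gamma\delta .
\]
The singularity of $h$ is not of type $E_8$, and hence $\gamma\delta=0$.

Suppose that $\gamma=0$, so that all the terms of $P$ have weight at most $6$. Let $\lambda=(2,1,0,0,-1,-2)$. The matrix $E_{ij}$ has $\lambda$-weight $j-i+1$ in $T$, and $j-i-1$ in $T^\vee$. Therefore $dP$ does not lower $\lambda$-weights. The weights of $\bw^3W$, $N$ and $\one$ are $3,2,1$, and those of $K_0^\perp$ are $1,0,0,-1,-1,-2,-3$. These numbers add up to $0$, so $\mu(A,\lambda)\ge0$. This contradicts stability.

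Hence $\gamma\ne0$ and $\delta=0$. After rescaling we may assume that $\gamma=1$, and then $G_P$ has the shape considered in Lemma~\ref{lmm:cube}. By Proposition~\ref{prp:curves} the curve $C_{W,A}$ is not ILS, so $a_3$ is a cube. A translation of $s$ makes $a_3=s^3$. A substitution $u\mapsto u+\beta_1s+\beta_2$ then removes the monomials $s^4u$ and $s^3u$. The result is some $G_{b,c}$, and we conclude by Lemma~\ref{lmm:dictionary}.
\end{proof}

\section{The components of the indeterminacy locus}\label{sec:components}

\subsection{Semistability of $A_{b,c}$}
Write $v_{ijk}:=v_i\wedge v_j\wedge v_k$, and call $i+j+k-6$ its \emph{degree}. Let $\cE$ be the span of the monomials of degree at most $4$, and $\cE'$ the span of the others. These are complementary lagrangians. The matrix $E_{ij}$ has degree $3+i-j$ in $T$, and degree $6+i-j$ in $T^\vee$. Thus the differential of a quadratic form of weight $7$ preserves degrees, while that of a form of smaller weight lowers them.

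It follows that $A_*:=A_{0,0}$ is a graded subspace, and that $A_*$ is the space of leading (highest degree) terms of every $A_{b,c}$. We have $A_*=L\oplus L^\perp$, where $L^\perp\subset\cE'$ is the annihilator of the space $L\subset\cE$ with basis
\[
\begin{aligned}
\ell_0&=v_{123},&\ell_3&=\one=\pm v_{126}\pm v_{135}\pm v_{234},\\
\ell_2&=N=\pm v_{125}\pm v_{134},\qquad&\ell_4&=(E_{32}-E_{21},E_{13})=\pm v_{136}\pm v_{145}\pm v_{235}.
\end{aligned}
\]
Note that $\ell_k$ involves every monomial of degree $k$.

\begin{lmm}\label{lmm:cell}
Let $A\in\LG$ have $A_*$ as its space of leading terms. Let $\lambda$ be diagonal and non-trivial, with $\mu(A,\lambda)\ge0$. Then $\lambda_1\le\lambda_2<\lambda_3$. If $A\ne A_*$, then $\mu(A,\lambda)=0$.
\end{lmm}

\begin{proof}
For a monomial $v_I\in\cE$, let $y_I$ be $-2$ times its $\lambda$-weight. Put
\[
p:=y_{136},\quad q:=y_{145},\quad r:=y_{235},\quad a:=2(\lambda_3-\lambda_2),\quad a':=2(\lambda_5-\lambda_4),
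\]
and $n:=p+q+r$. Since $\sum\lambda_i=0$, these numbers determine $\lambda$. We have $p+q=2(\lambda_2-\lambda_1)$, and
\[
\begin{array}{c|l}
\text{degree}&\\ \hline
3&y_{126}=p+a,\quad y_{135}=n,\quad y_{234}=r+a'\\
2&y_{125}=n+a,\quad y_{134}=n+a'\\
1&y_{124}=n+a+a'\\
0&y_{123}=n+a+a'+p+r .
\end{array}
\]
Let $R$ be the projection of $A$ to $\cE$. Call a set $J$ of monomials a \emph{base} of $R$ if the corresponding coordinate functions form a basis of $R^\vee$. For every base $J$, Lemma~\ref{lmm:mu} gives
\begin{equation}\label{base}
\mu(A,\lambda)\le m(J):=\tfrac12\sum_{v_I\in\cE}y_I-\sum_{I\in J}y_I .
\end{equation}
Let $y_k$ be the maximum of $y_I$ in degree $k$, attained at $I_k$. Then $J_0:=\{I_0,I_2,I_3,I_4\}$ is a base of $L$, and the table gives
\[
m_0:=m(J_0)=n+\min\{a,a'\}-y_3-y_4 .
\]
A generator of $\det A_*$ is the leading term of a generator of $\det A$. Hence $0\le\mu(A,\lambda)\le\mu(A_*,\lambda)\le m_0$. Since $y_3$ is at least $p+a$, $r+a'$ and $n$, we get
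\begin{equation}\label{key}
m_0+y_4\le\min\{q+r,\ p+q,\ a,\ a'\}.
\end{equation}
As $y_4=\max\{p,q,r\}$, this implies $p,q,r\ge m_0\ge0$, and then $a,a'\ge m_0+y_4\ge0$. In particular $\lambda_1\le\lambda_2$. If $a=0$, then $p=q=r=0$ and $m_0=-a'$, so $a'=0$ and $\lambda$ is trivial. Therefore $\lambda_2<\lambda_3$.

The table and~\eqref{key} also show that
\begin{equation}\label{gaps}
y_I\ge m_0\ \text{ for all }I,\qquad y_I\ge y_k+m_0\ \text{ if }\deg v_I<k,\quad k=2,3,4 .
\end{equation}
Indeed, in degree at most $3$ we have $y_I\ge\min\{a,a',n\}\ge y_4+m_0$. In degree at most $2$ we have $y_I\ge n+\min\{a,a'\}=y_3+y_4+m_0$. In degree at most $1$ we have $y_I\ge y_2+\min\{a,a'\}$.

Now let $A\ne A_*$. For $k=0,2,3,4$, choose $\ell_k'\in A$ with leading term $\ell_k$. These vectors lie in $\cE$. They span a space $L'\subset A\cap\cE\subset R$, and $J_0$ is a base of $L'$. If $R=L$, then $L'=L$ and $A\supset L\oplus L^\perp$, which we have excluded. So $R\ne L$.

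If $\dim R>4$, extend $J_0$ to a base $J$ of $R$. The first inequality in~\eqref{gaps} gives $m(J)\le0$.

If $R=L'$, let $k$ be the least index such that $\ell_k\notin L'$. Subtracting multiples of the $\ell_j$ with $j<k$, we may assume that $I_k$ is the only element of $J_0$ occurring in $\ell_k'$. Since $\ell_k'\ne\ell_k$, some $I\notin J_0$ of degree less than $k$ also occurs in it. Replacing $I_k$ by $I$ in $J_0$, we obtain a base $J$ of $R$. The second inequality in~\eqref{gaps} gives $m(J)\le0$.

In both cases $\mu(A,\lambda)\le0$ by~\eqref{base}.
\end{proof}

\begin{prp}\label{prp:semistable}
If $(b,c)\ne(0,0)$, then $A_{b,c}$ is semistable. For any $(b,c)$, the lagrangian $A_{b,c}$ is stable if and only if $s^3$ does not divide $G_{b,c}$.
\end{prp}

\begin{proof}
Let $\lambda'$ be a non-trivial one-parameter subgroup with $\mu(A_{b,c},\lambda')\ge0$. The value of $\mu$ depends only on the weighted flag of $\lambda'$. By the Bruhat decomposition, some upper unitriangular $g$ moves this flag to a coordinate flag. Thus $\mu(A_{b,c},\lambda')=\mu(A,\lambda)$, where $A:=gA_{b,c}$ and $\lambda$ is diagonal. The element $g$ fixes $W$ and does not change leading terms, so Lemma~\ref{lmm:cell} applies to $A$. If $(b,c)\ne(0,0)$, then $A\ne A_*$ by Lemma~\ref{lmm:unique}, and hence $\mu(A,\lambda)=0$. This proves semistability.

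Keep the same notation. The equation $G$ of $C_{W,A}$ is obtained from $G_{b,c}$ by a substitution~\eqref{subst} with $\theta=1$. It has degree $2$ in $u$, with leading coefficient $-(s+\beta_0)^3$. By~\eqref{covariant}, every monomial $x^iy^jz^k$ in its homogenization satisfies
\[
(2-k)(\lambda_3-\lambda_2)-(2-i)(\lambda_2-\lambda_1)\ge\mu(A,\lambda)\ge0 .
\]
Since $i\le2$ and $\lambda_1\le\lambda_2<\lambda_3$, we get $k\le2$. So $G$ involves only monomials $u^is^j$ with $i+j\ge4$. It follows that $\beta_0=0$ and that $s^3$ divides $G$. Hence $s^3$ divides $G_{b,c}$.

Conversely, suppose that $s^3$ divides $G_{b,c}$. A suitable translation of $u$ takes $G_{b,c}$ into $es^3+\la s^3u,s^4,s^5,s^6\ra$. By Lemma~\ref{lmm:dictionary}, $A_{b,c}$ is equivalent to $A=A(K_0,P)$, where $P-X_{13}(X_{23}-X_{12})$ is a form in $X_{12},X_{23},X_{22}$. Let $\lambda=(-1,-1,0,0,1,1)$. The weights of $\cE$ are non-positive and add up to $-8$. The projection $R$ of $A$ to $\cE$ is spanned by $\ell_0,\ell_2,\ell_3$ and by vectors in the weight-$0$ space $\la v_{135},v_{136},v_{145},v_{235}\ra$. The least weights of $\ell_0,\ell_2,\ell_3$ are $-2,-1,-1$, so $\mu(R,\lambda)\ge-4$. The equality case of Lemma~\ref{lmm:mu} gives $\mu(A,\lambda)\ge0$.
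\end{proof}

\subsection{Proof of Theorem~\ref{thm:components}}
We need one more lemma.

\begin{lmm}\label{lmm:oneplane}
If $(b,c)$ is general, then $\Theta_{A_{b,c}}=\{W\}$.
\end{lmm}

\begin{proof}
Write $A=A_{b,c}=A(K_0,P)$. Since the constant term of $c$ is general, the affine curve $\{G_{b,c}=0\}$ is smooth. We saw in the proof of Lemma~\ref{lmm:cube} that $[v_1]$ is the only singular point of $C_{W,A}$ on the line $z=0$. By~(P5), every $W'\in\Theta_A$ contains $v_1$.

Let $(M,X)\in\ov A\cap F_{v_1}$. Then $Mv_1=0$, and only the first row of $X$ can be non-zero. Since $X\in K_0^\perp$, we have $X\in\la E_{12},E_{13}\ra$. The condition $Mv_1=0$ shows that $X$ lies in the kernel of the restriction of $P$ to this plane. That restriction is $-X_{12}X_{13}+\mathrm{const}\cdot X_{12}^2$, which is non-degenerate. Hence $X=0$ and $M\in\CC N$. Thus $A\cap F_{v_1}=\la v_{123},N\ra$. Since $N$ has rank $2$, the only decomposable vectors in this space are the multiples of $v_{123}$.
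\end{proof}

The assertions of Theorem~\ref{thm:components} on stability are Proposition~\ref{prp:semistable}. By that proposition and Lemma~\ref{lmm:unique}, the map $(b,c)\mapsto[A_{b,c}]$ is a $\CC^*$-invariant morphism on $\CC^{10}\setminus\{0\}$. So it descends to the morphism $\omega$ of~\eqref{omega}. Its image $\gW$ contains both stable and non-stable points, and hence $\omega$ is not constant. A non-constant morphism from a weighted projective space to a projective variety is finite. Therefore $\gW$ is closed and irreducible of dimension $9$.

Let $(b,c)$ be general, and suppose that $[A_{b',c'}]=[A_{b,c}]$. Since $A_{b,c}$ is stable, the two lagrangians are $\GL(V)$-equivalent. By Lemma~\ref{lmm:oneplane} the equivalence preserves $W$. By Lemma~\ref{lmm:unique}, $(b,c)$ and $(b',c')$ define the same point of the weighted projective space. Thus $\omega$ is birational onto $\gW$, and so it is the normalization.

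By Theorem~\ref{thm:regular} and Proposition~\ref{prp:normalform} we have
\[
\gI\setminus\partial\gM\ \subset\ \gW\ \subset\ \gI=\Ind(\gp).
\]
By Proposition~\ref{prp:semistable}, $\gW\cap\partial\gM$ is the image of the subspace $\PP(1,2,3,4)$ where $b=0$ and $s^3$ divides $c$. It is therefore a closed irreducible threefold contained in $\gI\cap\partial\gM$. By~\eqref{boundary} it is equal to $\XV$. Using~\eqref{boundary} once more, we conclude that
\[
\Ind(\gp)=\gW\cup\XZ,\qquad \gW\cap\XZ=\XV\cap\XZ=\{\mathfrak y\}.
\]
This completes the proof. \qed

\end{document}
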